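\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\inc}{\operatorname{inc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\on}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\title{The antichain numbers of the finite powers of an order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\inc(P)$ be the least cardinal which is not the size of an antichain in $P$. We determine which sequences $(\inc(P^n):1\le n<\omega)$ are possible for an infinite partial order $P$.
\begin{enumerate}
\item In ZFC, a singular cardinal $\lambda$ occurs in such a sequence at most $b$ times, where $b$ is least such that $P^b$ has an antichain of size $\cf\lambda$. If $\cf\lambda=\omega$, it occurs at most once.
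\item Apart from monotonicity and Ramsey's theorem, there is no further restriction. After adding Cohen reals, every sequence obeying these rules is realized by a modular lattice, and by a linear order if its first term is~$2$.
\item Under GCH the sequence increases at most once after $n=2$. Under $V=L$ we list all sequences realized by linear orders.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
An \emph{antichain} in a partial order $P$ is a subset in which no two distinct elements are comparable. We write $\inc(P)$ for the least cardinal which is not the size of an antichain. The \emph{antichain sequence} of $P$ is $(\inc(P^n):1\le n<\omega)$, where $P^n$ is ordered coordinatewise.
\end{Definition}

Haviar and Plo\v{s}\v{c}ica \cite{HP} raised the question whether $\inc(L^n)$, for a linear order $L$ and $n\ge2$, can depend on $n$. Farley \cite{F} showed that it can: for singular $\lambda$ there is $L$ with $\inc(L^2)=\lambda$ and $\inc(L^3)=\lambda^+$. Goldstern and Shelah \cite{GS} proved in ZFC that, for many regular $\lambda$ and any $n\ge2$, antichains of size $\lambda$ can first appear in $L^{n+1}$. They also proved that every nondecreasing sequence of infinite \emph{successor} cardinals can be forced to be $(\inc(L^n):n\ge2)$.

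These results leave open which sequences are possible in general, and whether ZFC provides an order for which $\inc(L^n)$ increases more than once. We answer both questions. The first answer is the same for linear orders, lattices and arbitrary partial orders.

\begin{Definition}\label{adm}
A sequence $(\lambda_n:1\le n<\omega)$ of cardinals is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $2\le\lambda_1\le\lambda_2\le\cdots$, and $\lambda_2$ is infinite.
\item[(A2)] If $\lambda_2=\aleph_0$, then $\lambda_n=\aleph_0$ for all $n\ge2$.
\item[(A3)] Let $\lambda$ be a singular cardinal occurring in the sequence, and let $b$ be least with $\lambda_b>\cf\lambda$. Then $\lambda$ occurs at most $b$ times, and only once if $\cf\lambda=\omega$.
\end{enumerate}
\end{Definition}

In section~\ref{zfc} we prove that the antichain sequence of every infinite partial order is admissible. In section~\ref{con} we prove the converse:
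\begin{quote}
A sequence is the antichain sequence of an infinite partial order in some cofinality-preserving forcing extension if and only if it is admissible. The order can be taken to be a modular lattice, and to be linear when $\lambda_1=2$.
\end{quote}
For instance, $\aleph_\omega$ never occurs twice. On the other hand, $\aleph_{\omega_1}$ can occur a hundred times, but only if $P^{99}$ has no uncountable antichain.

Section~\ref{zfc} also gives a ZFC example one step beyond Farley's: for each singular $\lambda$ of cofinality $\omega_1$ there is a linear order whose \emph{fourth} power is the first to have an antichain of size $\lambda$. In section~\ref{L} we show that under GCH the sequence increases at most once after $n=2$, and we classify the sequences of linear orders in the constructible universe.

We could not decide at which regular cardinals an increase is available in \emph{every} model of ZFC. In particular, we do not know whether ZFC gives a linear order $L$ with $\inc(L^2)\le\aleph_2<\inc(L^3)$.

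The idea of adding up several lexicographic orders on one set of sequences comes from \cite{GS}. Our use of generic reals is the usual one in the theory of entangled sets \cite{AS,T}. Whether a singular supremum of sizes of antichains is attained was studied by Milner and Pouzet \cite{MP}. The product argument behind the bound in (A3) is elementary; the main point of this paper is that the bound is exact, for all singular cardinals at once.

\section{ZFC proofs}\label{zfc}

For an order $X$, $X^*$ denotes its reverse.

\begin{Theorem}\label{laws}
The antichain sequence $(\lambda_n:1\le n<\omega)$ of an infinite partial order $P$ is admissible. Moreover:
\begin{enumerate}
\item $\lambda_n\le(2^{<\lambda_2})^+$ for all $n$.
\item If $\lambda_2$ is weakly compact, then $\lambda_n=\lambda_2$ for all $n\ge2$.
\item A singular cardinal of weakly compact cofinality occurs at most once.
\end{enumerate}
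\end{Theorem}

We need two lemmas.

\begin{Lemma}\label{ramsey}
Let $\lambda$ be infinite, and assume $\mu\to(\lambda)^2_k$ for all finite $k$. If some $P^n$ has an antichain of size $\mu$, then either $P$ has an antichain of size $\lambda$, or $P$ has chains of types $\lambda$ and $\lambda^*$. In both cases $P^2$ has an antichain of size $\lambda$.
\end{Lemma}

\begin{proof}
Enumerate the antichain as $(t_\alpha:\alpha<\mu)$. Colour $\alpha<\beta$ by recording, for each coordinate $k$, whether $t_\alpha(k)$ is below, equal to, above, or incomparable with $t_\beta(k)$. Take a homogeneous set of type $\lambda$. If no coordinate gives an antichain, then one coordinate is strictly increasing and another is strictly decreasing. These two together give an antichain in $P^2$.
\end{proof}

For subsets of a linear order, $B<B'$ means that each element of $B$ is below each element of $B'$.

\begin{Lemma}\label{sep}
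Let $\kappa$ be $\omega$ or weakly compact. Let $A_i$ $(i<\kappa)$ be subsets of a linear order $X$ whose sizes are distinct regular cardinals above $\kappa$. Then there are an unbounded $H\subseteq\kappa$ and sets $B_i\subseteq A_i$ with $|B_i|=|A_i|$, such that either $B_i<B_j$ for all $i<j$ in $H$, or $B_i>B_j$ for all $i<j$ in $H$.
\end{Lemma}

\begin{proof}
Work in the Dedekind completion of $X$, with endpoints. Call $c$ a \emph{limit} of $A$ if every neighbourhood of $c$ contains $|A|$ points of $A$.

Let $A$ have regular size $\nu$. Call two points of $A$ equivalent if fewer than $\nu$ points of $A$ lie between them. There are two cases.

If some class has size $\nu$, it contains a chain of type $\nu$ or $\nu^*$. The supremum, respectively infimum, of this chain is a limit of $A$.

Otherwise let $R$ be a set of representatives. As $\nu$ is regular, $|R|=\nu$, and there are $\nu$ points of $R$ between any two. The points $\sup\{s\in R:s<r\}$, for non-minimal $r\in R$, are then $\nu$ distinct limits of $A$.

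A point is the supremum of a chain of type $\nu$ for at most one regular $\nu$, and similarly for infima. So we can choose limits $c_i$ of $A_i$ such that $i\mapsto c_i$ is at most two-to-one. Since $\kappa\to(\kappa)^2_3$, we may pass to a subsequence and assume that $(c_i)$ is strictly monotone, say increasing. For the odd ordinals $i$ of the new enumeration, put $B_i=A_i\cap(c_{i-1},c_{i+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laws}]
The order $P^n$ embeds into $P^{n+1}$. Also, $P$ has an infinite chain or an infinite antichain, so $P^2$ has arbitrarily large finite antichains. This gives (A1).

Lemma~\ref{ramsey} with $\mu=\lambda=\lambda_2$ gives (A2) and (2). It also gives (1), by the Erd\H{o}s--Rado relation $(2^{<\lambda})^+\to(\lambda)^2_k$, which holds for every infinite $\lambda$ and finite $k$ (see \cite{EHMR}).

Now let $\lambda$ be a singular term and $\kappa=\cf\lambda$. Let $a$ be least with $\lambda_a=\lambda$, and $b$ least with $\lambda_b>\kappa$. Fix an increasing sequence $(\rho_i:i<\kappa)$ of regular cardinals above $\kappa$, cofinal in $\lambda$. Choose antichains $A_i\subseteq P^a$ of size $\rho_i$, and an antichain $\{t_i:i<\kappa\}$ of size $\kappa$ in $P^b$. Then
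\[
\bigcup_{i<\kappa}A_i\times\{t_i\}
\]
is an antichain of size $\lambda$ in $P^{a+b}$. So $\lambda$ occurs at most $b$ times.

Finally, let $\kappa$ be $\omega$ or weakly compact. We must show $\lambda_{a+1}>\lambda$, and we may assume $b>1$. By Lemma~\ref{ramsey}, $P$ has chains of types $\kappa$ and $\kappa^*$. Extend the order of $P^a$ to a linear order, and apply Lemma~\ref{sep} to the sets $A_i$.

Say $B_i$ precedes $B_j$ for $i<j$ in $H$; the other case is symmetric. Choose a strictly decreasing sequence $(p_i:i\in H)$ in $P$. If $i<j$, $x\in B_i$ and $y\in B_j$, then $y\not\le x$ and $p_i\not\le p_j$. Hence $\bigcup_{i\in H}B_i\times\{p_i\}$ is an antichain of size $\lambda$ in $P^{a+1}$.
\end{proof}

Suppose that $L$ is linear and that $\inc(L^2)=\lambda$ is singular. Then $a=b=2$, so $L^4$ has an antichain of size $\lambda$. We show that the exponent $4$ cannot be lowered.

\begin{Theorem}\label{four}
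For every singular $\lambda$ of cofinality $\omega_1$ there is a linear order with antichain sequence $(2,\lambda,\lambda,\lambda^+,\lambda^+,\dots)$.
\end{Theorem}

The argument will be used again in section~\ref{L}, so we give it in a general form.

\begin{Definition}
A linear order $I$ of regular size $\kappa$ is \emph{$n$-flexible} if every sequence $(s_\alpha:\alpha<\kappa)$ in $I^n$ has a pair $\alpha<\beta$ with $s_\alpha\le s_\beta$, and also a pair $\alpha<\beta$ with $s_\alpha\ge s_\beta$.
\end{Definition}

\begin{Lemma}\label{sum}
Let $\kappa=\cf\lambda<\lambda$, and let $(\rho_\alpha:\alpha<\kappa)$ be an increasing sequence of regular cardinals above $\kappa$, cofinal in $\lambda$. Let $I$ be a linear order on the set $\kappa$, and form the ordered sum
\[
L=\sum_{\alpha\in I}(\rho_\alpha+\rho_\alpha^*).
\]
\begin{enumerate}
\item If $I$ is $3$-flexible, then $L$ has antichain sequence $(2,\lambda,\lambda,\lambda^+,\lambda^+,\dots)$.
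\item If $I$ is the usual order of $\kappa$, then $L$ has antichain sequence $(2,\lambda,\lambda^+,\lambda^+,\dots)$.
\end{enumerate}
\end{Lemma}

Part (2) is Farley's result, included for later use.

\begin{proof}
We have $|L|=\lambda$, and the square of the summand with index $\alpha$ contains an antichain $D_\alpha$ of size $\rho_\alpha$.

Suppose that $A\subseteq L^n$ is an antichain of size $\lambda$. For each $\alpha<\kappa$ choose $A_\alpha\subseteq A$ of size $\rho_\alpha$ on which each coordinate stays within a single summand. At least two coordinates must stay in summands of size at least $\rho_\alpha$. Otherwise two elements of $A_\alpha$ would differ in only one coordinate, and would be comparable.

Pick $t_\alpha\in A_\alpha$, and let $s_\alpha\in I^n$ list the indices of the summands containing its coordinates. Each summand has size less than $\lambda$. So, after passing to a subsequence and permuting coordinates, we may assume that $s_\alpha(0)$ and $s_\alpha(1)$ are injective functions of $\alpha$.

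(1) Let $n=3$. We may assume that $s_\alpha(2)$ is injective or constant. If it is injective, any $\alpha<\beta$ with $s_\alpha\le s_\beta$ satisfy $t_\alpha<t_\beta$.

If it is constant, then the points $t_\alpha(2)$ lie in one order $\rho+\rho^*$, and we may assume that they are weakly monotone in $\alpha$. Choose $\alpha<\beta$ with $s_\alpha\le s_\beta$ if they increase, and with $s_\alpha\ge s_\beta$ if they decrease. Again $t_\alpha$ and $t_\beta$ are distinct and comparable.

Thus $\inc(L^2)=\inc(L^3)=\lambda$. By (A3), $\inc(L^4)=\lambda^+$.

(2) Let $n=2$. Since $I$ is well-ordered, both coordinates of $s_\alpha$ increase strictly along a subsequence, which is a contradiction. For a decreasing sequence $(p_\alpha:\alpha<\kappa)$ in $L$, the set $\bigcup_\alpha D_\alpha\times\{p_\alpha\}$ is an antichain of size $\lambda$ in $L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
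By Shelah \cite{S} there is a linear order $C$ of size $\aleph_1$ whose square is a union of countably many chains. Such an order contains neither $\omega_1$ nor $\omega_1^*$. Its cube is also a union of countably many chains: classify a triple by the chains containing its three pairs of coordinates.

Given $(s_\alpha:\alpha<\omega_1)$ in $C^3$, pass to an uncountable subsequence lying in one chain. If there were no $\alpha<\beta$ with $s_\alpha\ge s_\beta$, this subsequence would be strictly increasing, and one of its coordinates would yield a copy of $\omega_1$ in $C$. The other direction is symmetric. So $C$ is $3$-flexible, and Lemma~\ref{sum} applies.
\end{proof}

\section{Consistency}\label{con}

\begin{Theorem}\label{main}
Let $(\lambda_n:1\le n<\omega)$ be admissible, and let $\chi\ge\sup_n\lambda_n$. After adding $\chi$ Cohen reals there is an infinite modular lattice $P$ with $\inc(P^n)=\lambda_n$ for all $n\ge1$. If $\lambda_1=2$, then $P$ is a linear order.
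\end{Theorem}

\begin{Remark}
Admissibility is absolute between models with the same cofinalities. So Theorems \ref{laws} and \ref{main} together give the equivalence stated in the introduction. The additional clauses of Theorem~\ref{laws} cause no conflict: in the extension the continuum is at least $\chi$, so no cardinal up to $\chi$ is weakly compact.
\end{Remark}

\begin{Definition}\label{alphabet}
Let $m\ge2$. An \emph{$m$-alphabet} is a set with linear orders $<_0,\dots,<_{m-1}$ and distinguished letters $u_k,v_k$ $(k<m)$ such that:
\begin{enumerate}
\item any two distinct letters are ordered in opposite ways by two of the orders;
\item $u_k<_l v_k$ whenever $l\ne k$.
\end{enumerate}
\end{Definition}

Every set with at least $2m$ elements can be made into an $m$-alphabet. Choose disjoint pairs $\{u_k,v_k\}$, and regard these pairs and the remaining singletons as blocks. Arrange the blocks in some linear order for $<_0$, and in the reverse order for all other $<_l$. Within a pair, put $u_k<_l v_k$ if and only if $l\ne k$.

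\begin{Definition}\label{KZ}
Let $Z$ be a set of sequences over an $m$-alphabet, none of which is an initial segment of another. Let $K(Z)$ be the set $m\times Z$, ordered as follows: $(l,z)<(l',z')$ if $l<l'$, or if $l=l'$ and $z$ precedes $z'$ in the lexicographic order given by $<_l$.
\end{Definition}

By \ref{alphabet}(1), the tuples $((0,z),\dots,(m-1,z))$, for $z\in Z$, form an antichain of size $|Z|$ in $K(Z)^m$.

\begin{Construction}
For each $m\ge2$ fix an $m$-alphabet $\Sigma_m$ with $2m$ letters. Let $J$ be the set of triples $(m,\nu,\alpha)$ such that $m\ge2$, $\nu$ is an infinite cardinal below $\lambda_m$, and $\alpha<\nu$. Since $|J|\le\chi$, the extension contains mutually Cohen generic sequences $z_{(m,\nu,\alpha)}\in\Sigma_m^\omega$ indexed by $J$. In the extension we define the following \emph{pieces}.
\begin{itemize}
\item[--] For each cardinal $\nu$ with $1\le\nu<\lambda_1$, the piece $K_{1,\nu}$ is an antichain of size $\nu$ with a top and a bottom element added.
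\item[--] For $m\ge2$ and each infinite cardinal $\nu<\lambda_m$, the piece $K_{m,\nu}$ is $K(\{z_{(m,\nu,\alpha)}:\alpha<\nu\})$.
\item[--] To make sure that $P$ is infinite, we add countably many one-element pieces.
\end{itemize}
Well-order the pieces in any way, and let $P$ be their ordered sum.
\end{Construction}

An ordered sum of modular lattices is a modular lattice. If $\lambda_1=2$, all pieces are chains. In any case $\inc(P)=\lambda_1$.

We use genericity only through the following standard fact.

\begin{Fact}\label{luzin}
In the extension, let $\rho$ be regular and uncountable. Let $(j_\xi(e):e<r)$, for $\xi<\rho$, be injective tuples from $J$ with pairwise disjoint ranges, such that the alphabet of $z_{j_\xi(e)}$ depends only on $e$. Then there are finite sequences $w_e$ $(e<r)$ with the following property. For any finite extensions $w'_e\supseteq w_e$, there are $\rho$ many $\xi$ such that $w'_e\subseteq z_{j_\xi(e)}$ for all $e<r$.
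\end{Fact}

\begin{proof}
Let $U$ be the union of all basic open sets which contain fewer than $\rho$ of the points $(z_{j_\xi(e)}:e<r)$. As there are only countably many basic open sets, $U$ contains fewer than $\rho$ of these points.

If the conclusion fails, $U$ is dense. By the countable chain condition, $U$ is coded in the model generated by countably many of the Cohen reals. All but countably many of our points are Cohen generic over that model, and so lie in $U$. This is a contradiction.
\end{proof}

The next lemma says that every large antichain has many coordinates in a single large piece.

\begin{MainLemma}\label{key}
Let $\rho$ be regular and uncountable, and let $A\subseteq P^n$ be an antichain of size $\rho$. Then there are a piece $K_{m,\nu}$ with $\nu\ge\rho$ and a set $S$ of $m$ coordinates such that $\rho$ many $t\in A$ satisfy
\[
t(k)\in K_{m,\nu}\qquad\text{for all }k\in S.
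\]
\end{MainLemma}

\begin{proof}
Enumerate $A$ as $(t_\xi:\xi<\rho)$. The pieces are well-ordered and $\rho$ is regular. So, passing to a subsequence, we may assume that each coordinate $k$ is of one of three kinds:
\begin{enumerate}
\item[(i)] $t_\xi(k)$ does not depend on $\xi$;
\item[(ii)] the piece containing $t_\xi(k)$ increases strictly with $\xi$;
\item[(iii)] the points $t_\xi(k)$ are distinct and lie in a single piece.
\end{enumerate}
A piece in (iii) has the form $K_{m,\nu}$ with $\nu\ge\rho$. If $m=1$ for one of these pieces, we are done. So assume that for each $k$ of kind (iii),
\[
t_\xi(k)=(l_k,z_{j_\xi(k)}),
\]
where $l_k$ is fixed and $\xi\mapsto j_\xi(k)$ is injective. Thinning out again, we may assume that $j_\xi(k)\ne j_{\xi'}(k')$ whenever $\xi\ne\xi'$, and that the truth of $j_\xi(k)=j_\xi(k')$ does not depend on $\xi$. This equation defines an equivalence relation on the coordinates of kind (iii).

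All coordinates in one class $E$ use the same piece $K_{m,\nu}$. If $|E|\ge m$ for some class, we are done. Otherwise choose, for each class $E$, a number $l_E<m$ different from all $l_k$ with $k\in E$.

Apply Fact~\ref{luzin}, with one entry for each class, to get finite sequences $w_E$. Choose $\xi$ such that for every $E$ the real belonging to $E$ extends $w_E\conc u_{l_E}$. Then choose $\xi'>\xi$ such that for every $E$ it extends $w_E\conc v_{l_E}$.

By \ref{alphabet}(2), $t_\xi(k)<t_{\xi'}(k)$ for all $k$ of kind (iii). The same inequality holds for kind (ii), and equality holds for kind (i). So $t_\xi\le t_{\xi'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n\ge2$.

If $\lambda_2=\aleph_0$, then all pieces are finite, by (A1) and (A2). Every infinite sequence in $P^n$ then has a weakly increasing infinite subsequence, so $\inc(P^n)=\aleph_0$.

So assume that $\lambda=\lambda_n$ is uncountable. The pieces $K_{n,\nu}$ show that $P^n$ has antichains of all sizes below $\lambda$. Suppose that $A\subseteq P^n$ is an antichain of size $\lambda$.

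If $\lambda$ is regular, the Main Lemma gives a piece $K_{m,\nu}$ with $m\le n$ and $\lambda\le\nu<\lambda_m\le\lambda$, which is absurd.

Let $\lambda$ be singular and $\kappa=\cf\lambda$. Let $a$ be least with $\lambda_a=\lambda$, and $b$ least with $\lambda_b>\kappa$. Choose an increasing sequence $(\rho_i:i<\kappa)$ of uncountable regular cardinals, cofinal in $\lambda$ and above all $\lambda_m$ with $m<a$.

Apply the Main Lemma to a subset of $A$ of size $\rho_i$. We get a piece $K_{m_i,\nu_i}$, a set $S_i$ of $m_i$ coordinates, and an element $t_i\in A$ whose coordinates in $S_i$ lie in this piece. We have
\[
\rho_i\le\nu_i<\lambda_{m_i}\le\lambda .
\]
Hence $m_i\ge a$, and each piece is obtained for fewer than $\kappa$ many $i$. Passing to a subsequence, we may assume that $S_i=S$ is fixed and that the pieces $K_{m_i,\nu_i}$ increase strictly with $i$. Thus
\begin{equation}\label{up}
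\text{for $k\in S$, the piece containing $t_i(k)$ increases strictly with $i$.}
\end{equation}

The $t_i$ are therefore distinct. Since they are pairwise incomparable, $S$ is not the set of all coordinates. So $n>|S|\ge a$, and $\lambda$ occurs at least twice in the sequence. By (A3), $\kappa$ is uncountable.

We can now apply the Main Lemma a second time, to the antichain $\{t_i:i<\kappa\}$. This gives a piece $K_{m,\nu}$ with $\kappa\le\nu<\lambda_m$, so that $m\ge b$. It also gives a set $S'$ of $m$ coordinates which lie in this one piece for $\kappa$ many $i$. By \eqref{up}, $S\cap S'=\emptyset$. Hence
\[
n\ge|S|+|S'|\ge a+b.
\]
So $\lambda$ occurs at least $b+1$ times, contrary to (A3).
\end{proof}

\section{The constructible universe}\label{L}

Under GCH we have $2^{<\lambda}=\lambda$ for all infinite $\lambda$. By Theorem~\ref{laws}(1), the numbers $\inc(P^n)$ with $n\ge2$ then take at most two values, $\inc(P^2)$ and its successor. So ZFC does not provide an order with two increases after $n=2$. In this respect the ZFC theorem of \cite{GS} is optimal.

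\begin{Theorem}\label{Lthm}
Assume $V=L$. The sequences $(\inc(X^n):n\ge2)$ of infinite linear orders $X$ are exactly the following.
\begin{enumerate}
\item The constant sequences whose value is an infinite regular cardinal.
\item The sequences consisting of $r$ terms $\lambda$, followed by $\lambda^+$ forever, where one of the following holds:
\begin{enumerate}
\item $\lambda$ is regular, uncountable and not weakly compact, and $r\ge1$;
\item $\lambda$ is singular and $r=1$;
\item $\lambda$ is singular, $\cf\lambda$ is uncountable and not weakly compact, and $r=2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Besides GCH, we use only the following consequence of $V=L$. A $\kappa$-Suslin tree $T$ is \emph{free} if, for any finitely many distinct nodes $w_0,\dots,w_{r-1}$ on one level, the \emph{derived tree} is also $\kappa$-Suslin. The derived tree consists of the tuples $(s_0,\dots,s_{r-1})$ of nodes on a common level with $s_e\ge w_e$, ordered coordinatewise.

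\begin{Fact}[Brodsky and Rinot; see \cite{BR1} and {\cite[Theorem 6.27]{BR2}}]\label{free}
If $V=L$ and $\kappa$ is regular, uncountable and not weakly compact, then there is a normal, splitting, free $\kappa$-Suslin tree which is a downward closed set of sequences.
\end{Fact}

\begin{Lemma}\label{tree}
Assume that there is a tree as in Fact~\ref{free}, and let $m\ge2$. Then there is an $(m-1)$-flexible linear order $K$ of size $\kappa$ such that $K^m$ has an antichain of size $\kappa$.
\end{Lemma}

\begin{proof}
Keeping only the root and the limit levels, and re-indexing, we may assume that every node of the tree $T$ has infinitely many immediate successors. Let $\star$ be a new letter. For $w\in T$, make the set
\[
\{c:w\conc c\in T\}\cup\{\star\}
\]
into an $m$-alphabet whose distinguished letters differ from $\star$. Let $Z=\{w\conc\star:w\in T\}$, and define $K=K(Z)$ as in \ref{KZ}, comparing two sequences by the alphabet of the node at which they split. As before, $K^m$ has an antichain of size $\kappa$.

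Let $(t_\alpha:\alpha<\kappa)$ be a sequence in $K^{m-1}$. Passing to a subsequence, we may assume that each coordinate is either constant or of the form
\[
t_\alpha(k)=(l_k,w_k(\alpha)\conc\star),
\]
with $l_k$ fixed and $w_k$ injective. Constant coordinates can be ignored. The levels of $T$ have size less than $\kappa$, so we may also assume that $w_k(\alpha)$ has height greater than $\alpha$.

For limit $\alpha$, any two distinct nodes among the $w_k(\alpha)\on\alpha$ split below $\alpha$. By Fodor's lemma there are $\gamma<\kappa$ and a stationary set $H\subseteq\kappa\setminus\gamma$ such that, for $\alpha\in H$:
\begin{itemize}
\item[--] the nodes $w_k(\alpha)\on\gamma$ do not depend on $\alpha$;
\item[--] $w_k(\alpha)\on\alpha=w_{k'}(\alpha)\on\alpha$ if and only if $w_k(\alpha)\on\gamma=w_{k'}(\alpha)\on\gamma$.
\end{itemize}
Call $k$ and $k'$ equivalent if these equalities hold. Listing the nodes $w_k(\alpha)\on\alpha$, one for each class $E$, gives an element $s(\alpha)$ of height $\alpha$ in a fixed derived tree $D$.

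There is $s\in D$ all of whose extensions lie below $\kappa$ many $s(\alpha)$. Otherwise $D$ would have a maximal antichain consisting of nodes which lie below fewer than $\kappa$ many $s(\alpha)$. This antichain has size less than $\kappa$, so all sufficiently high $s(\alpha)$ lie above one of its members, contradicting the regularity of $\kappa$.

Each class $E$ has fewer than $m$ members. Choose $l_E<m$ different from all $l_k$ with $k\in E$. Let $s^0$ be obtained from $s$ by appending the letter $u_{l_E}$ to the entry of each class $E$, and $s^1$ by appending $v_{l_E}$. If $s^0\le s(\alpha)$ and $s^1\le s(\beta)$, then $t_\alpha\le t_\beta$. There are unboundedly many such $\alpha$ and unboundedly many such $\beta$, so we can arrange both $\alpha<\beta$ and $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lthm}]
Let $\lambda=\inc(X^2)$. By GCH and Theorem~\ref{laws}, all later terms are $\lambda$ or $\lambda^+$, and the sequence is constant if $\lambda$ is $\aleph_0$ or weakly compact. If $\lambda$ is singular, then $b=2$. So $\lambda$ occurs at most twice, and only once if its cofinality is $\omega$ or weakly compact. Hence the list is exhaustive. It remains to realize each entry.

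(1) For regular $\lambda$ let $Y=\sum_{\alpha<\lambda}\alpha^*$. It contains $\nu$ and $\nu^*$ for all $\nu<\lambda$, so $Y^2$ has antichains of all sizes below $\lambda$. Every sequence of length $\lambda$ in $Y^n$ has a weakly increasing subsequence of length $\lambda$. Thus $\inc(Y^n)=\lambda$ for all $n\ge2$.

(2a) Take $K$ from Lemma~\ref{tree} with $\kappa=\lambda$ and $m=r+2$, and let $X=K+Y$. Then $|X|=\lambda$, $\inc(X^2)\ge\lambda$, and $X^{r+2}$ has an antichain of size $\lambda$.

Given a sequence of length $\lambda$ in $X^{r+1}$, thin it out so that each coordinate either stays in $K$, or stays in $Y$ and is weakly increasing. By flexibility, there are $\alpha<\beta$ such that the coordinates in $K$ also increase weakly from $\alpha$ to $\beta$. So $X^{r+1}$ has no antichain of size $\lambda$.

(2b) This is Lemma~\ref{sum}(2).

(2c) Lemma~\ref{tree}, with $\kappa=\cf\lambda$ and $m=4$, gives a $3$-flexible order of size $\cf\lambda$. Now apply Lemma~\ref{sum}(1).
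\end{proof}

\end{document}
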